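\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LOC}{\mathbb{LOC}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\leqT}{\leq_{\mathrm T}}
\newcommand{\eqT}{\cong_{\mathrm T}}
\newcommand{\seq}[2]{\langle #1\colon #2\rangle}
\newcommand{\set}[2]{\{#1\colon #2\}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
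\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title[A dichotomy for the meager additive ideal]{A dichotomy for the additivity of the meager additive ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the additivity of the ideal $\mathcal{MA}$ of meager-additive sets is either $\mathrm{add}(\mathcal M)$ or $\mathrm{non}(\mathcal{MA})$, and we build ccc models where each alternative holds without the other. In particular, $\mathrm{add}(\mathcal{MA})<\mathrm{non}(\mathcal{MA})$ is consistent, which answers a question of Cardona, Mej\'ia and Rivera-Madrid.

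We also show that every ideal in their directed scheme for $\mathcal{MA}$ is Tukey equivalent to $\mathcal M$, we compute the Tukey type of $\mathcal{MA}$ when $\mathrm{add}(\mathcal M)=\mathrm{cof}(\mathcal M)$, and we force the four cardinal characteristics of $\mathcal{MA}$ to be pairwise different.
\end{abstract}
\maketitle

\section{Introduction}

Cardona, Mej\'ia and Rivera-Madrid~\cite{I} studied the ideal $\MA$ of meager-additive sets by writing it as the intersection of a directed scheme of ideals $\M_I$ with Borel bases. They computed the additivity and the cofinality of each $\M_I$. For $\MA$ itself, the scheme gives only a lower bound for the additivity and an upper bound for the cofinality.

The purpose of this paper is to find out which values $\add(\MA)$ can take between its known bounds. It turns out that it always equals one of the two bounds. The same method gives lower bounds for $\cof(\MA)$.

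\begin{notation}
We use the following conventions.
\begin{enumerate}[label=(\arabic*)]
\item ``Almost all'' means all but finitely many. As usual, $\cc=2^{\aleph_0}$, and $\bb$ and $\dd$ are the bounding and dominating numbers of $\langle\baire,\leq^*\rangle$. For an ideal, $\add$, $\cov$, $\non$ and $\cof$ denote its additivity, covering, uniformity and cofinality.
\item $\M$ is the meager ideal on $\cantor$. A set $X\subseteq\cantor$ belongs to $\MA$ if $X+A\in\M$ for all $A\in\M$, with addition modulo~$2$. The ideal $\NA$ of null-additive sets is defined likewise from the null ideal.
\item $\II$ is the set of partitions $I=\seq{I_k}{k<\omega}$ of $\omega$ into consecutive finite non-empty intervals, which we call \emph{$I$-blocks}. We write $I\sqsubseteq J$ if almost every $J$-block contains an $I$-block. The partition into singletons is $I^1$.
\item For $I,J\in\II$ and $y\in\cantor$, let $A^I_{J,y}$ be the set of $x\in\cantor$ such that almost every $J$-block contains an $I$-block on which $x$ and $y$ agree. Let $\M_I$ be the family of subsets of the sets $A^I_{J,y}$, for $(J,y)\in\II\times\cantor$.
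\item For directed preorders, $P\leqT Q$ means that there are maps $\Psi_-\colon P\to Q$ and $\Psi_+\colon Q\to P$ such that $\Psi_-(p)\leq q$ implies $p\leq\Psi_+(q)$. In this case $\cof(P)\leq\cof(Q)$. Tukey equivalence is denoted by $\eqT$. Ideals are ordered by inclusion, and powers $P^\mu$ coordinatewise. For regular $\theta$, $\dd_\theta$ is the cofinality of the preorder $\theta^\theta$. Recall that $\dd_\theta>\theta$.
\end{enumerate}
\end{notation}

We rely on the following characterizations.

\begin{theorem}\label{char}\
\begin{enumerate}[label=\rm(\arabic*)]
\item \emph{(\cite[Thm.~2.2]{BJ}, \cite[Sec.~3]{I})} Each $\M_I$ is a $\sigma$-ideal, $\M_{I^1}=\M$, and $\MA=\bigcap_{I\in\II}\M_I$.
\item \emph{(\cite{She})} $X\in\NA$ iff, for every $I\in\II$, there are sets $\varphi(k)\subseteq{}^{I_k}2$ with $|\varphi(k)|\leq k$ such that each $x\in X$ satisfies $x\res I_k\in\varphi(k)$ for almost all $k$. Moreover, $\NA\subseteq\MA$.
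\end{enumerate}
\end{theorem}

The known bounds for the additivity are
\begin{equation}\label{bounds}
\min\{\bb,\non(\MA)\}=\add(\M)\leq\add(\MA)\leq\non(\MA),
\end{equation}
where the equality is due to Pawlikowski~\cite{Paw}. He also proved that $\bb<\non(\MA)$ is consistent, so the two bounds can differ. For null-additive sets, ZFC proves $\add(\NA)=\non(\NA)$ \cite[Thm.~A]{U}. This led to the following.

\begin{question}[{\cite{U}, \cite[Question~1.9]{I}}]\label{Q}
{\rm(1)} Is $\add(\MA)\leq\bb$? \ {\rm(2)} Is $\add(\MA)=\non(\MA)$?
\end{question}

A negative answer to (1) is implicit in earlier work. Calder\'on~\cite{Cal} used a countable support iteration to get a model of $\dd=\aleph_1$, $\cc=\aleph_2$ and $\MA=[\cantor]^{\leq\aleph_1}$, and in that model $\add(\MA)=\aleph_2$. We know of no earlier answer to (2). For other recent work on these ideals, see~\cite{II,Cie}.

Our main result, proved in Section~\ref{s3}, says that (1) and (2) cannot fail in the same model.

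\begin{main}\label{A}
If $\add(\MA)<\max\{\non(\MA),\cov(\M)\}$, then $\add(\MA)=\add(\M)=\bb$. In particular, ZFC proves that
\[\add(\MA)=\add(\M)\quad\text{or}\quad\add(\MA)=\non(\MA).\]
\end{main}

Neither alternative can be dropped, and the gap between the two bounds can be as large as desired.

\begin{main}\label{B}
Assume GCH and let $\theta<\kappa$ be uncountable regular cardinals.
\begin{enumerate}[label=\rm(\alph*)]
\item Some ccc poset forces $\add(\M)=\bb=\add(\MA)=\theta$ and $\non(\MA)=\cc=\kappa$.
\item If $\kappa$ is not the successor of a cardinal of cofinality ${<}\theta$, then some ccc poset forces $\add(\M)=\bb=\theta$, $\cc=\kappa$ and $\NA=\MA=[\cantor]^{<\kappa}$. In particular, it forces $\add(\MA)=\kappa$.
\end{enumerate}
\end{main}

Part (a) answers Question~\ref{Q}(2) in the negative. Together, Theorems~\ref{A} and~\ref{B} determine the possible regular values of the triple $(\add(\M),\add(\MA),\non(\MA))$, apart from the case excluded in (b), which we leave open.

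We turn to Tukey types. By \cite[Thm.~B]{I}, $\M_I$ and $\M$ have the same additivity and cofinality, and \cite[Question~3.10]{I} asks whether $I\sqsubseteq I'$ implies $\M_{I'}\leqT\M_I$. The upper bound for $\cof(\MA)$ comes from the connection $\MA\leqT\M^{\dd}$ \cite[Cor.~3.18]{I}. The next theorem answers that question and shows that this connection is optimal when $\add(\M)=\cof(\M)$.

\begin{main}\label{C}\
\begin{enumerate}[label=\rm(\alph*)]
\item $\M_I\eqT\M$ for every $I\in\II$.
\item If $\add(\MA)=\bb$, then $\MA\eqT\MA^{\bb}$ and $\cof(\MA)\geq\dd_{\bb}$.
\item If $\add(\M)=\cof(\M)=\theta$, then $\MA\eqT\theta^\theta$, so $\cof(\MA)=\dd_\theta$.
\end{enumerate}
\end{main}

Part (c) is an analogue of Yorioka's computation of the cofinality of the strong measure zero ideal~\cite{Yor}. It shows that CH implies $\cof(\MA)>\cc$. The consistency of this last inequality was announced, without proof, in~\cite{II}, and we claim no priority for it.

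In \cite[Thm.~D]{II}, the four characteristics of each $\M_I$ are separated. Theorems~\ref{A} and~\ref{C}, applied to a model from~\cite{U}, do the same for $\MA$.

\begin{main}\label{D}
Assume GCH and let $\theta<\kappa<\lambda<\nu$ be uncountable regular cardinals. Then some cofinality-preserving poset forces
\[\add(\MA)=\theta<\non(\MA)=\kappa<\cov(\MA)=\cc=\lambda<\cof(\MA)=\nu.\]
\end{main}

Theorems~\ref{B} and~\ref{D} are proved in Section~\ref{s4}. Numbered references to~\cite{I,U} follow the arXiv versions.

\section{Sparse sequences of partitions}\label{s2}

We begin with two elementary facts. First, it is immediate from the definitions that
\begin{equation}\label{mono}
I\sqsubseteq I'\text{ and }J\sqsubseteq J'\quad\text{imply}\quad A^{I'}_{J,y}\subseteq A^{I}_{J',y}.
\end{equation}
Second, for $K\in\II$, let $f_K(n)$ be the maximum of the first $K$-block contained in $[n,\omega)$. A family $\mathcal K\subseteq\II$ is $\sqsubseteq$-bounded iff $\set{f_K}{K\in\mathcal K}$ is $\leq^*$-bounded, and the bounding number of $\II$ is $\bb$ (see~\cite{Bla}).

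All the ZFC results about $\MA$ in this paper rest on the following notion.

\begin{definition}
Let $\mu$ be an infinite cardinal. A sequence $\seq{K^i}{i<\mu}$ in $\II$ is \emph{sparse} if, for every $I\in\II$, there are $J\in\II$ and $i_0<\mu$ such that, for each $i\geq i_0$,
\begin{center}
almost every $J$-block contains an $I$-block that contains no $K^i$-block.
\end{center}
\end{definition}

The point is that $J$ does not depend on $i$.

\begin{lemma}\label{chain}\
\begin{enumerate}[label=\rm(\alph*)]
\item Every sparse sequence has length ${\geq}\bb$.
\item Every $\sqsubseteq$-increasing unbounded sequence is sparse. In particular, there is a sparse sequence of length $\bb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): If $I$ and $i_0$ are as in the definition, then $K^{i_0}\not\sqsubseteq I$. Hence a sparse sequence is unbounded.

(b): Given $I$, take $i_0$ with $K^{i_0}\not\sqsubseteq I$. Infinitely many $I$-blocks contain no $K^{i_0}$-block. Choose $J$ so that each $J$-block contains one of them. For $i\geq i_0$ we have $K^{i_0}\sqsubseteq K^i$, so only finitely many of these $I$-blocks contain a $K^i$-block.
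\end{proof}

We need two operations on reals. For $W\subseteq\omega$ and $x\in\cantor$, let $x_W$ be the real that agrees with $x$ on $W$ and is $0$ elsewhere, and put $X_W:=\set{x_W}{x\in X}$. When $W$ is infinite, with increasing enumeration $\seq{w_n}{n<\omega}$, let $e_W(x)$ be the real that takes the value $x(n)$ at $w_n$ and is $0$ outside $W$.

\begin{lemma}\label{ops}
Let $W\subseteq\omega$ be infinite and $X\subseteq\cantor$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $X\in\MA$, then $X_W\in\MA$.
\item $X\in\MA$ iff $e_W[X]\in\MA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): If $x\in A^I_{J,y}$, then $x_W\in A^I_{J,y_W}$.

(b): For $I\in\II$, let $I^W$ be the partition whose $k$-th block has minimum $w_{\min I_k}$ for all $k>0$. Then
\[x\in A^I_{J,y}\quad\text{iff}\quad e_W(x)\in A^{I^W}_{J^W,e_W(y)}.\]
The partitions of the form $J^W$ are cofinal in $\II$. Also, if $e_W(x)$ agrees with some $z$ on a block, then it agrees there with $z_W$, which is in the range of $e_W$. So, by~\eqref{mono}, $X\in\M_I$ iff $e_W[X]\in\M_{I^W}$. Since the partitions $I^W$ are cofinal in $\II$, the result follows from~\eqref{mono} and Theorem~\ref{char}.
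\end{proof}

Let $\mathcal G$ be the set of increasing $g\in\baire$ with $g(n)>n$ for all $n$. For $K\in\II$ and $g\in\mathcal G$, put
\[K[g]:=\bigcup_{n<\omega}\big[\min K_n,\ g(\min K_n)\big).\]
The next lemma builds large meager-additive sets from a sparse sequence. Unbounded families were used for a similar purpose by Bartoszy\'nski~\cite{Bar}, who obtained an uncountable meager-additive set from $\bb=\aleph_1$.

\begin{lemma}\label{glue}
Let $\seq{K^i}{i<\mu}$ be sparse and $g\in\mathcal G$. For $i<\mu$, let $Z_i$ be a set of reals that vanish outside $K^i[g]$. If $\bigcup_{i<j}Z_i\in\MA$ for all $j<\mu$, then $\bigcup_{i<\mu}Z_i\in\MA$.
\end{lemma}
\begin{proof}
Fix $I\in\II$. Choose $0=a_0<a_1<\cdots$ such that each interval $[g(a_m),a_{m+1})$ contains an $I$-block, and let $I'_l:=[a_{2l},a_{2l+2})$.

Suppose that $I'_l$ contains no $K$-block. Then it contains at most one of the points $\min K_n$. So, for some $m\in\{2l,2l+1\}$, none of these points lies in $[a_m,a_{m+1})$. Since $g$ is increasing, $K[g]$ is disjoint from $[g(a_m),a_{m+1})$. Therefore $I'_l$ contains an $I$-block disjoint from $K[g]$.

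Now take $J$ and $i_0$ witnessing sparseness for $I'$. By the previous paragraph, $Z_i\subseteq A^I_{J,\bar 0}$ for all $i\geq i_0$, where $\bar0$ is the zero sequence. Since also $\bigcup_{i<i_0}Z_i\in\M_I$, we get $\bigcup_{i<\mu}Z_i\in\M_I$. As $I$ was arbitrary, this union is in $\MA$.
\end{proof}

Conversely, a failure of additivity produces a sparse sequence. Step~2 below uses the matching argument from the classical proof of $\add(\M)\geq\min\{\bb,\cov(\M)\}$ (see~\cite{Bla}).

\begin{mainlemma}\label{exist}
Let $I\in\II$ and let $\mu<\max\{\non(\MA),\cov(\M)\}$ be an infinite cardinal. Assume that $\seq{X_i}{i<\mu}$ is an increasing sequence in $\M_I$ whose union $X$ is not in $\M_I$. Then there is a sparse sequence of length $\mu$.
\end{mainlemma}
\begin{proof}
Choose $(J^i,y^i)$ with $X_i\subseteq A^I_{J^i,y^i}$. Say that $y\in\cantor$ \emph{matches} $i$ if $y$ agrees with $y^i$ on infinitely many $J^i$-blocks.

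\emph{Step 1: Either $\seq{J^i}{i<\mu}$ is sparse, or some $y$ matches cofinally many $i<\mu$.}

The reals that match a given $i$ form a comeager set. So, if $\mu<\cov(\M)$, some $y$ matches every $i$.

Assume then that $\mu<\non(\MA)$ and that $\seq{J^i}{i<\mu}$ is not sparse. This means that there is an $I'\in\II$ such that, for every $J\in\II$, cofinally many $i$ satisfy:
\begin{equation}\label{dense}
\text{for infinitely many $n$, every $I'$-block inside $J_n$ contains a $J^i$-block.}
\end{equation}
Since $\set{y^i}{i<\mu}\in\MA$, this set is contained in some $A^{I'}_{J,y}$. Let $i$ satisfy~\eqref{dense} for this $J$. Almost every $J_n$ contains an $I'$-block on which $y$ and $y^i$ agree, and for infinitely many $n$ that block contains a $J^i$-block. Hence $y$ matches $i$.

\emph{Step 2: If some $y$ matches cofinally many $i$, then there is a sparse sequence of length~$\mu$.}

For $i<\mu$, pick some $i'\geq i$ matched by $y$. Choose $K^i\in\II$ so that each $K^i$-block contains a $J^{i'}$-block on which $y$ and $y^{i'}$ agree. Then
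\[X_i\subseteq X_{i'}\subseteq A^I_{J^{i'},y^{i'}}\subseteq A^I_{K^i,y}.\]

We show that $\seq{K^i}{i<\mu}$ is sparse. Let $I'\in\II$. Since $X\notin\M_I$, there are $i_0<\mu$ and $x\in X_{i_0}\smallsetminus A^I_{I',y}$. Call an $I'$-block \emph{bad} if it contains no $I$-block on which $x$ and $y$ agree. There are infinitely many bad blocks, so we can choose $J$ such that each $J$-block contains one. For $i\geq i_0$ we have $x\in A^I_{K^i,y}$, so only finitely many bad blocks contain a $K^i$-block. Thus $J$ and $i_0$ are as required.
\end{proof}

\section{Additivity and cofinality of the meager additive ideal}\label{s3}

In this section we prove Theorems~\ref{A} and~\ref{C}. The next proof shows how a sparse sequence turns a set outside $\MA$ into $\bb$ many sets in $\MA$ whose union is outside $\MA$.

\begin{theorem}\label{down}
If there is a sparse sequence of length $\add(\MA)$, or one of length $\non(\MA)$, then $\add(\MA)\leq\bb$, and hence $\add(\MA)=\add(\M)$.
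\end{theorem}
\begin{proof}
Let $\seq{K^i}{i<\mu}$ be such a sequence. Choose sets $X_i\in\MA$ for $i<\mu$ such that $X:=\bigcup_{i<\mu}X_i\notin\MA$. In the case $\mu=\non(\MA)$, choose them to be singletons. Fix $I\in\II$ with $X\notin\M_I$, and an unbounded family $B\subseteq\mathcal G$ of size $\bb$. For $g\in B$ define
\[Z^g:=\bigcup_{i<\mu}(X_i)_{K^i[g]}.\]
For $j<\mu$, the union of the first $j$ terms is in $\MA$. This follows from Lemma~\ref{ops}(a) when $\mu=\add(\MA)$, and from its size when $\mu=\non(\MA)$. So $Z^g\in\MA$ by Lemma~\ref{glue}.

We claim that $\bigcup_{g\in B}Z^g\notin\M_I$. Given $(J,y)$, pick $i<\mu$ and $x\in X_i\smallsetminus A^I_{J,y}$. Infinitely many $J$-blocks are \emph{bad}, in the sense that they contain no $I$-block on which $x$ and $y$ agree. For $n<\omega$, let $w(n)$ be the least number ${\geq}n$ that is the minimum of a $K^i$-block. Let $f(n)$ be the maximum of the first bad $J$-block contained in $[w(n),\omega)$.

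Since $B$ is unbounded, some $g\in B$ satisfies $g(n)>f(n)$ for infinitely many $n$. For each such $n$ we have $g(w(n))>f(n)$, so the interval $[w(n),g(w(n)))\subseteq K^i[g]$ contains a bad block. Hence the real $x_{K^i[g]}\in Z^g$ agrees with $x$ on infinitely many bad blocks, and it is not in $A^I_{J,y}$. This proves the claim.

Therefore $\add(\MA)\leq\bb$, and $\add(\MA)=\add(\M)$ follows from~\eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mu:=\add(\MA)<\max\{\non(\MA),\cov(\M)\}$. There is an increasing $\mu$-sequence in $\MA$ whose union is not in $\MA$, hence not in $\M_I$ for some $I$. By Main Lemma~\ref{exist}, there is a sparse sequence of length $\mu$. Then $\mu=\add(\M)\leq\bb$ by Theorem~\ref{down}, and $\mu\geq\bb$ by Lemma~\ref{chain}(a).
\end{proof}

\begin{corollary}\label{cases}
$\add(\MA)=\add(\M)$ holds in each of the following cases.
\begin{enumerate}[label=\rm(\alph*)]
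\item $\non(\MA)<\cov(\M)$.
\item $\non(\MA)$ is singular.
\item There is a $\sqsubseteq$-increasing unbounded sequence of length $\non(\MA)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Cases (a) and (b) follow from Theorem~\ref{A}, using for (b) that $\add(\MA)$ is regular. Case (c) follows from Lemma~\ref{chain}(b) and Theorem~\ref{down}.
\end{proof}

We now consider Tukey types.

\begin{proof}[Proof of Theorem~\ref{C}]
(a): Let $S$ be the set of pairs $(J,y)$ such that every $J$-block is a union of $I$-blocks. By~\eqref{mono}, $\set{A^I_{J,y}}{(J,y)\in S}$ is cofinal in $\M_I$, and $\set{A^{I^1}_{J,y}}{(J,y)\in S}$ is cofinal in $\M_{I^1}=\M$. For $(J,y),(J',y')\in S$ and $L\in\{I,I^1\}$, \cite[Main Lemma~3.6]{I} states that $A^L_{J,y}\subseteq A^L_{J',y'}$ iff almost every $J'$-block contains a $J$-block on which $y$ and $y'$ agree. This condition does not mention $L$. So $\M_I$ and $\M$ have isomorphic cofinal subsets, and they are Tukey equivalent.

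(b): Clearly $\MA\leqT\MA^{\bb}$. For the converse, take a sparse sequence $\seq{K^i}{i<\bb}$. Put $W_i:=\set{\min K^i_n}{n<\omega}$, which equals $K^i[g]$ for $g(n)=n+1$, and let $e_i:=e_{W_i}$. Define
\[\Psi_-(\seq{X_i}{i<\bb}):=\bigcup_{i<\bb}e_i[X_i],\qquad \Psi_+(Y):=\seq{e_i^{-1}[Y]}{i<\bb}.\]
Since $\add(\MA)=\bb$, Lemmas~\ref{ops}(b) and~\ref{glue} show that $\Psi_-$ maps $\MA^{\bb}$ into $\MA$. By Lemma~\ref{ops}(b), $\Psi_+$ maps $\MA$ into $\MA^{\bb}$. If $\bigcup_i e_i[X_i]\subseteq Y$, then $X_i\subseteq e_i^{-1}[Y]$ for all $i$. Hence $\MA^{\bb}\leqT\MA$.

Next, take an increasing sequence $\seq{Y_i}{i<\bb}$ in $\MA$ whose union is not in $\MA$. The maps $i\mapsto Y_i$ and $Y\mapsto\min\set{i}{Y_i\not\subseteq Y}$ witness $\bb\leqT\MA$. Therefore
\begin{equation}\label{lower}
\bb^{\bb}\leqT\MA^{\bb}\eqT\MA,
\end{equation}
and $\dd_{\bb}\leq\cof(\MA)$.

(c): The hypothesis gives $\bb=\dd=\non(\M)=\theta$ and $\M\eqT\theta$. Since $\MA\subseteq\M$, \eqref{bounds} gives $\add(\MA)=\theta$. So $\theta^\theta\leqT\MA$ by~\eqref{lower}. Conversely, $\MA\leqT\M^{\dd}\eqT\theta^\theta$ by \cite[Cor.~3.18]{I}.
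\end{proof}

\section{Consistency results}\label{s4}

Both models of Theorem~\ref{B} come from the same finite support (FS) iteration, carried out over different ground models. Throughout, $\theta$ is an uncountable regular cardinal.

We use Mej\'ia's Fr\'echet-linked sets~\cite{Mej}, with the extra demand that limits stay in the set, as in Yamazoe's closed ultrafilter limits~\cite{Yam}. Lemmas~\ref{iter}, \ref{pres} and~\ref{loc} are variants of known facts from this theory (see~\cite{GMS,Mej,Yam}); we prove them for completeness. The new ingredient is Main Lemma~\ref{escape}.

\begin{definition}\
\begin{enumerate}[label=(\arabic*)]
\item A condition $q$ is a \emph{limit} of $\seq{p_j}{j<\omega}$ if it forces that $p_j\in\dot G$ for infinitely many $j$. Equivalently, every extension of $q$ is compatible with infinitely many $p_j$.
\item A subset $Q$ of a poset is \emph{closed Fr\'echet-linked} (c-Fr-linked) if every sequence in $Q$ has a limit in $Q$.
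\item An FS iteration $\seq{\PP_\alpha,\dot\QQ_\alpha}{\alpha<\pi}$ of ccc posets is \emph{$\theta$-tame} if, for each $\alpha<\pi$, we are given an ordinal $\nu_\alpha<\theta$ and $\PP_\alpha$-names $\dot Q_{\alpha,\xi}$, for $\xi<\nu_\alpha$, of c-Fr-linked sets whose union is $\dot\QQ_\alpha$.
\item In such an iteration, $p\in\PP_\pi$ \emph{follows} $h\in\prod_{\alpha<\pi}\nu_\alpha$ if $p\res\alpha\Vdash p(\alpha)\in\dot Q_{\alpha,h(\alpha)}$ for all $\alpha\in\dom p$. Let $Q_{h,n}$ be the set of conditions $p$ that follow $h$ and satisfy $|\dom p|\leq n$.
\end{enumerate}
\end{definition}

Singletons are c-Fr-linked, and a limit of a subsequence is a limit of the whole sequence. Induction on $\pi$ shows that the conditions that follow some $h$ are dense. We write $V_\alpha$ for the extension by $\PP_\alpha$. In $V_\alpha$, the rest of a $\theta$-tame iteration is again $\theta$-tame.

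\begin{lemma}\label{iter}
In a $\theta$-tame iteration, each $Q_{h,n}$ is c-Fr-linked.
\end{lemma}
\begin{proof}
We show by induction on $n$ that $Q_{h,n}\cap\PP_\beta$ is c-Fr-linked in $\PP_\beta$ for all $\beta\leq\pi$. The case $n=0$ is trivial.

Let $p_j\in Q_{h,n+1}\cap\PP_\beta$ for $j<\omega$. Passing to a subsequence, we may assume that all $p_j$ have non-empty domain and that $\alpha_j:=\max\dom p_j$ is either constant or strictly increasing. Let $\gamma:=\sup_j\alpha_j$. By the induction hypothesis, $\seq{p_j\res\alpha_j}{j<\omega}$ has a limit $q\in Q_{h,n}\cap\PP_\gamma$.

Suppose that $\alpha_j=\gamma$ for all $j$. Then $q$ forces that $\dot w:=\set{j}{p_j\res\gamma\in\dot G_\gamma}$ is infinite, and that $p_j(\gamma)\in\dot Q_{\gamma,h(\gamma)}$ for $j\in\dot w$. Choose a name $\dot s$ that $q$ forces to be a limit of $\seq{p_j(\gamma)}{j\in\dot w}$ in $\dot Q_{\gamma,h(\gamma)}$. Then $q\cup\{(\gamma,\dot s)\}\in Q_{h,n+1}\cap\PP_\beta$ is a limit of $\seq{p_j}{j<\omega}$.

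Suppose that the $\alpha_j$ increase, and let $r\leq q$ in $\PP_\gamma$. For infinitely many $j$, we have that $r\in\PP_{\alpha_j}$ and that $r$ and $p_j\res\alpha_j$ have a common extension $r'\in\PP_{\alpha_j}$. Then $r'\cup\{(\alpha_j,p_j(\alpha_j))\}$ extends both $r$ and $p_j$. So $q$ is a limit of $\seq{p_j}{j<\omega}$ in $\PP_\gamma$, and hence in $\PP_\beta$.
\end{proof}

\begin{lemma}\label{pres}
Let $\mu\geq\theta$ be regular, and let $\seq{f_i}{i<\mu}$ be a sequence in $\baire$ such that $\set{f_i}{i\in S}$ is unbounded for all $S\in[\mu]^\mu$. Then every $\theta$-tame iteration forces that $\set{f_i}{i<\mu}$ is unbounded.
\end{lemma}
\begin{proof}
Otherwise, there are a name $\dot g\in\baire$ and, for each $i<\mu$, a number $m_i$ and a condition $p_i$ following some $h_i$, such that $p_i\Vdash\forall k\geq m_i\ (f_i(k)\leq\dot g(k))$. By the $\Delta$-system lemma, there is an $S\in[\mu]^\mu$ on which $m_i=m$ and $|\dom p_i|=n$ are constant and the domains form a $\Delta$-system with root $R$. Since there are fewer than $\theta$ possibilities for $h_i\res R$, we may assume that it is constant on $S$ too. Then all $p_i$ with $i\in S$ lie in a single $Q_{h,n}$.

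As $\set{f_i}{i\in S}$ is unbounded, there are $k\geq m$ and $i_j\in S$ with $f_{i_j}(k)\geq j$ for all $j<\omega$. A limit of $\seq{p_{i_j}}{j<\omega}$ forces $\dot g(k)\geq j$ for infinitely many $j$, which is absurd.
\end{proof}

Our next goal is to show that no real added by a tame iteration is captured, for every $I$, by a set $A^I_{J,y}$ from the ground model. Call a clopen set \emph{$I$-thin} if it is contained in a set of the form
\[C^I_{y,\ell}:=\set{x\in\cantor}{\exists k<\ell\ (x\res I_k=y\res I_k)}.\]

\begin{lemma}\label{thin}
Let $Q\subseteq\PP$ be c-Fr-linked, and let $\dot x$ be a $\PP$-name of a member of $\cantor\smallsetminus V$. Then there is an $I\in\II$ such that no $p\in Q$ forces $\dot x$ to be in a given $I$-thin set.
\end{lemma}
\begin{proof}
We choose the blocks of $I$ by recursion, so that for each $\ell$:
\begin{equation}\label{rec}
\text{there are no $p\in Q$ and $y\in\cantor$ with $p\Vdash\dot x\in C^I_{y,\ell}$.}
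\end{equation}
This statement involves only the first $\ell$ blocks, and it is trivial for $\ell=0$.

Assume~\eqref{rec}, and let $a$ be the least number outside $I_0\cup\dots\cup I_{\ell-1}$. Suppose that no choice $I_\ell=[a,a+j]$ gives~\eqref{rec} for $\ell+1$. Then, for each $j$, there are $p_j\in Q$ and $y_j\in\cantor$ such that
\[p_j\Vdash\text{``}\dot x\in C^I_{y_j,\ell}\ \text{ or }\ \dot x\res[a,a+j]=y_j\res[a,a+j]\text{''}.\]
Take an infinite $w\subseteq\omega$ such that $\seq{y_j}{j\in w}$ converges to some $y$ and $y_j\res a=y\res a$ for all $j\in w$. Let $q\in Q$ be a limit of $\seq{p_j}{j\in w}$. Then $q$ forces that either $\dot x\in C^I_{y,\ell}$, or $\dot x$ agrees with $y$ on $[a,\omega)$. The second option would give $\dot x\in V$. So $q\Vdash\dot x\in C^I_{y,\ell}$, contradicting~\eqref{rec}.
\end{proof}

\begin{mainlemma}\label{escape}
Assume $\bb\geq\theta$. Let $\PP_\pi$ be a $\theta$-tame iteration and $\dot x$ a $\PP_\pi$-name of a member of $\cantor\smallsetminus V$. Then there is an $I^*\in\II$ such that $\Vdash\dot x\notin A^{I^*}_{J,y}$ for all $J\in\II$ and $y\in\cantor$ in $V$.
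\end{mainlemma}
\begin{proof}
For a large regular $\chi$, take $N\prec H(\chi)$ such that $|N|<\theta$ and $N\cap\theta\in\theta$, and such that $N$ contains $\dot x$, the iteration and the witnesses of its tameness. Since $\bb\geq\theta$, there is an $I^*\in\II$ with $I\sqsubseteq I^*$ for all $I\in\II\cap N$.

Suppose that some $p$ forces $\dot x\in A^{I^*}_{J,y}$. Consider the clopen sets
\[C_n:=\set{x\in\cantor}{\exists k\ (I^*_k\subseteq J_n\text{ and }x\res I^*_k=y\res I^*_k)}.\]
Extending $p$, we may assume that it follows some $h$ and that, for some $m$, it forces $\dot x\in C_n$ for all $n\geq m$. Put $s:=|\dom p|$, $R:=N\cap\dom p$ and $\tau:=h\res R$. For $\alpha\in R$ we have $h(\alpha)<\nu_\alpha\in N\cap\theta$, so $h(\alpha)\in N$. Hence $R,\tau\in N$.

Let $\mathcal C$ be the family of clopen sets $C$ such that, for every finite $F\subseteq\pi$, there are $h'\supseteq\tau$ and $p'\in Q_{h',s}$ with
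\[F\cap\dom p'\subseteq R\quad\text{and}\quad p'\Vdash\dot x\in C.\]
Then $\mathcal C\in N$.

We first check that $C_n\in\mathcal C$ for all $n\geq m$. Every clopen set belongs to $N$. So, if $C_n\notin\mathcal C$, there is a counterexample $F$ in $N$. But then $F\subseteq N$, and $p'=p$, $h'=h$ work for $F$.

Enumerate $\mathcal C=\set{D_j}{j<\omega}$. By recursion on $j$, choose witnesses $h_j,p_j$ for $D_j$ and $F=\bigcup_{i<j}\dom p_i$. The domains of the $p_j$ meet each other only inside $R$, where all $h_j$ agree. Hence all $p_j$ lie in a single $Q_{h^*,s}$. By Lemmas~\ref{iter} and~\ref{thin}, there is an $I\in\II$ such that no member of $\mathcal C$ is $I$-thin. By elementarity we can take $I\in N$, so $I\sqsubseteq I^*$.

For large $n$, every $I^*$-block inside $J_n$ contains an $I$-block, and so $C_n$ is $I$-thin. This contradicts $C_n\in\mathcal C$.
\end{proof}

We iterate the following standard posets.

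\begin{definition}\
\begin{enumerate}[label=(\arabic*)]
\item For $I\in\II$, $\LOC_I$ consists of the pairs $(\varphi,n)$ such that $n<\omega$, $\varphi(k)\subseteq{}^{I_k}2$ and $|\varphi(k)|\leq k$ for all $k$, and the \emph{width} $\sup_k|\varphi(k)|$ is finite. We let $(\psi,n')\leq(\varphi,n)$ if $n'\geq n$, $\psi\res n=\varphi\res n$, and $\varphi(k)\subseteq\psi(k)$ for all $k$.
\item For $F\subseteq\baire$, $\DD_F$ consists of the pairs $(s,E)$ with $s\in{}^{<\omega}\omega$ and $E\subseteq F$ finite. We let $(t,E')\leq(s,E)$ if $s\subseteq t$, $E\subseteq E'$, and $t(k)\geq f(k)$ for all $f\in E$ and $|s|\leq k<|t|$.
\end{enumerate}
\end{definition}

The poset $\LOC_I$ is $\sigma$-linked. It adds a $\varphi$ with $|\varphi(k)|\leq k$ such that every $x\in\cantor$ of the ground model satisfies $x\res I_k\in\varphi(k)$ for almost all $k$. The poset $\DD_F$ is $\sigma$-centered and atomless, has size $|F|+\aleph_0$, and adds a real dominating $F$.

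\begin{lemma}\label{loc}
$\LOC_I$ is a countable union of c-Fr-linked sets.
\end{lemma}
\begin{proof}
Fix $n$, $m$ and $\sigma$, and let $Q$ be the set of conditions $(\varphi,n)$ of width ${\leq}m$ with $\varphi\res n=\sigma$. Countably many such sets cover $\LOC_I$. Given $(\varphi_j,n)\in Q$ for $j<\omega$, pass to a subsequence on which the $\varphi_j$ converge pointwise to some $\varphi$. Then $(\varphi,n)\in Q$.

Let $(\psi,n')\leq(\varphi,n)$ have width $m'$, and put $k_0:=\max\{n',m+m'\}$. For almost all $j$ we have $\varphi_j\res k_0=\varphi\res k_0$. For such $j$, put $\psi_j(k):=\psi(k)\cup\varphi_j(k)$. This set equals $\psi(k)$ for $k<k_0$, and has size ${\leq}m+m'\leq k$ for $k\geq k_0$. So $(\psi_j,n')$ is a common extension of $(\psi,n')$ and $(\varphi_j,n)$.
\end{proof}

The idea behind part (c) below, that every set in the ideal is caught at an intermediate stage, also appears in the countable support constructions of~\cite{GJS,Cal}.

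\begin{theorem}\label{model}
Let $\kappa>\theta$ be regular with $\kappa^{<\theta}=\kappa$. There is a ccc poset $\PP$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $\PP$ forces $\add(\M)=\bb=\theta$ and $\non(\NA)=\non(\MA)=\cc=\kappa$.
\item If $\bb=\kappa$ in the ground model, then $\PP$ forces $\add(\MA)=\theta$.
\item If $\nu^{<\theta}<\kappa$ for all $\nu<\kappa$, then $\PP$ forces $\NA=\MA=[\cantor]^{<\kappa}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\PP=\PP_\kappa$ be an FS iteration with the following iterands. At an even stage $\alpha$, use $\LOC_{\dot I_\alpha}$, where $\dot I_\alpha$ is a $\PP_\alpha$-name of a member of $\II$. At an odd stage, use $\DD_{\dot F_\alpha}$, where $\dot F_\alpha$ is given by a list of fewer than $\theta$ many $\PP_\alpha$-names of members of $\baire$. Since $\kappa^{<\theta}=\kappa$, the usual book-keeping ensures that every partition in $V_\kappa$, and every subset of $\baire$ of size ${<}\theta$ in $V_\kappa$, is used cofinally often. The iteration is $\theta$-tame, by Lemma~\ref{loc} at even stages and by using singletons at odd stages.

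(a): Counting names gives $\cc\leq\kappa$. Any set of fewer than $\kappa$ reals is contained in some $V_\alpha$ with $\alpha<\kappa$. By the book-keeping and Theorem~\ref{char}(2), it is in $\NA\subseteq\MA$. Hence $\non(\NA)=\non(\MA)=\cc=\kappa$.

The odd stages give $\bb\geq\theta$. For $i<\theta$, choose $c_i\in\baire\cap V_{\omega\cdot(i+1)}$ Cohen over $V_{\omega\cdot i}$. In $V_\theta$, any $\theta$ many of the $c_i$ form an unbounded family. By Lemma~\ref{pres}, applied in $V_\theta$, the family $\set{c_i}{i<\theta}$ is unbounded in $V_\kappa$. So $\bb=\theta$, and $\add(\M)=\theta$ by~\eqref{bounds}.

(b): In the ground model, take a $\sqsubseteq$-increasing unbounded sequence $\seq{K^i}{i<\kappa}$. All its cofinal subsequences are unbounded. By Lemma~\ref{pres}, applied to the functions $f_{K^i}$, it remains unbounded in $V_\kappa$. There $\non(\MA)=\kappa$, so $\add(\MA)=\add(\M)=\theta$ by Corollary~\ref{cases}(c).

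(c): By induction on $\alpha<\kappa$, $\PP_\alpha$ has a dense subset of size ${<}\kappa$, and $V_\alpha\models\cc^{<\theta}<\kappa$. Work in $V_\kappa$ and let $X\in\MA$. By (a), it suffices to show that $|X|<\kappa$. Since $\kappa$ is regular and $\bb=\theta$, for each $\alpha<\kappa$ there is an $\alpha'<\kappa$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $I\in\II\cap V_\alpha$, there is a pair $(J,y)\in V_{\alpha'}$ with $X\subseteq A^I_{J,y}$;
\item each $F\subseteq\baire$ of size ${<}\theta$ that belongs to $V_\alpha$ has a bound in $V_{\alpha'}$.
\end{enumerate}
Take $\delta<\kappa$ of cofinality $\theta$ and closed under $\alpha\mapsto\alpha'$. By the ccc, each set of fewer than $\theta$ reals that belongs to $V_\delta$ belongs to some $V_\alpha$ with $\alpha<\delta$. Thus $V_\delta\models\bb\geq\theta$, and for every $I\in\II\cap V_\delta$ there is a pair $(J,y)\in V_\delta$ with $X\subseteq A^I_{J,y}$.

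Suppose that $x\in X\smallsetminus V_\delta$. The iteration from $\delta$ on always adds a new real. So, by mixing, $x$ has a name in $V_\delta$ that is forced by the trivial condition to be outside $V_\delta$. Main Lemma~\ref{escape}, applied in $V_\delta$, gives an $I^*\in V_\delta$ such that $x\notin A^{I^*}_{J,y}$ for all $(J,y)\in V_\delta$. This contradicts the choice of $\delta$. Hence $X\subseteq V_\delta$, and $|X|<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Under GCH we have $\kappa^{<\theta}=\kappa$. For (a), first force $\bb=\cc=\kappa$ by an FS iteration of Hechler forcing of length $\kappa$. This preserves $\kappa^{<\theta}=\kappa$, so Theorem~\ref{model}(a),(b) apply in the extension. For (b), GCH and the assumption on $\kappa$ give $\nu^{<\theta}<\kappa$ for all $\nu<\kappa$, so Theorem~\ref{model}(a),(c) apply.
\end{proof}

To separate all four characteristics of $\MA$, we use the following result. It is the case $\lambda_0=\lambda_1=\lambda_2=\theta$, $\lambda_3=\kappa$, $\lambda_4=\lambda_5=\lambda$ of \cite[Thm.~D]{U}.

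\begin{theorem}[{\cite{U}}]\label{cited}
If $\theta<\kappa<\lambda$ are uncountable regular cardinals and $\lambda^{<\theta}=\lambda$, then some ccc poset forces $\bb=\theta$, $\non(\MA)=\kappa$ and $\cov(\M)=\cc=\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{D}]
First add $\nu$ Cohen functions from $\theta$ to $\theta$, with conditions of size ${<}\theta$. This preserves cofinalities and $\lambda^{<\theta}=\lambda$, and it forces $\dd_\theta=2^\lambda=\nu$. In this extension, let $\PP$ be given by Theorem~\ref{cited}.

We may assume that $|\PP|\leq\lambda$. Indeed, a name for an enumeration of $\cantor$ in order type $\lambda$ generates a complete subalgebra of the completion of $\PP$, of size at most $\lambda^{\aleph_0}=\lambda$. The two extensions have the same reals. By the ccc, every infinite set of reals in the larger one is covered by a set of the same size in the smaller one. So they agree on $\bb$, $\non(\MA)$, $\cov(\M)$ and $\cc$.

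Now $\PP$ preserves $2^\lambda=\nu$. It also preserves $\dd_\theta=\nu$ because, by the ccc, every new function from $\theta$ to $\theta$ is bounded by an old one. In the final model $\non(\MA)<\cov(\M)$, so $\add(\MA)=\bb=\theta$ by Theorem~\ref{A}. Since $\MA\subseteq\M$, we have $\lambda=\cov(\M)\leq\cov(\MA)\leq\cc=\lambda$. Finally, by Theorem~\ref{C}(b),
\[\nu=\dd_\theta\leq\cof(\MA)\leq 2^{\cc}=\nu.\qedhere\]
\end{proof}

Our constructions miss two kinds of values for the triple $(\add(\M),\add(\MA),\non(\MA))$. The first is the case excluded in Theorem~\ref{B}(b), whose simplest instance is the following.

\begin{question}
Is it consistent that $\bb=\aleph_1$ and $\add(\MA)=\aleph_{\omega+1}$?
\end{question}

The second concerns singular values of the uniformity. By Corollary~\ref{cases}(b), these could only occur together with $\add(\MA)=\add(\M)$.

\begin{question}
Is it consistent that $\non(\MA)$ is singular?
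\end{question}

\begin{thebibliography}{CMR26b}
\small

\bibitem[Bar03]{Bar} T.~Bartoszy\'nski. Remarks on small sets of reals. \emph{Proc. Amer. Math. Soc.} 131 (2003), 625--630.

\bibitem[BJ95]{BJ} T.~Bartoszy\'nski and H.~Judah. Borel images of sets of reals. \emph{Real Anal. Exchange} 20 (1994/95), 536--558.

\bibitem[Bla10]{Bla} A.~Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem[Cal21]{Cal} D.~Calder\'on. Borel's conjecture and meager-additive sets. \emph{Proc. Amer. Math. Soc.} 149 (2021). arXiv:2012.02396.

\bibitem[CMR24]{U} M.~A.~Cardona, D.~A.~Mej\'ia and I.~E.~Rivera-Madrid. Uniformity numbers of the null-additive and meager-additive ideals. arXiv:2401.15364.

\bibitem[CMR26a]{I} M.~A.~Cardona, D.~A.~Mej\'ia and I.~E.~Rivera-Madrid. Directed schemes of ideals and cardinal characteristics, I: the meager additive ideal. \emph{C. R. Math.} 364 (2026), 107--125. arXiv:2512.00235.

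\bibitem[CMR26b]{II} M.~A.~Cardona, D.~A.~Mej\'ia and I.~E.~Rivera-Madrid. Directed schemes of ideals and cardinal characteristics, II: the null additive ideal. arXiv:2612.07515.

\bibitem[Cie26]{Cie} A.~Cie\'slak. Combinatorics of translations of meager and closed measure zero sets. arXiv:2609.28669.

\bibitem[GJS93]{GJS} M.~Goldstern, H.~Judah and S.~Shelah. Strong measure zero sets without Cohen reals. \emph{J. Symbolic Logic} 58 (1993), 1323--1341.

\bibitem[GMS16]{GMS} M.~Goldstern, D.~A.~Mej\'ia and S.~Shelah. The left side of Cicho\'n's diagram. \emph{Proc. Amer. Math. Soc.} 144 (2016). arXiv:1504.04192.

\bibitem[Mej18]{Mej} D.~A.~Mej\'ia. Matrix iterations with vertical support restrictions. arXiv:1803.05102.

\bibitem[Paw85]{Paw} J.~Pawlikowski. Powers of transitive bases of measure and category. \emph{Proc. Amer. Math. Soc.} 93 (1985), 719--729.

\bibitem[She95]{She} S.~Shelah. Every null-additive set is meager-additive. \emph{Israel J. Math.} 89 (1995), 357--376.

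\bibitem[Yam24]{Yam} T.~Yamazoe. Notes on the coexistence of limit notions. arXiv:2402.17321.

\bibitem[Yor02]{Yor} T.~Yorioka. The cofinality of the strong measure zero ideal. \emph{J. Symbolic Logic} 67 (2002), 1373--1384.

\end{thebibliography}

\end{document}
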